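\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bb}{{\bf B}}
\newcommand{\Ag}{{\cal A}}
\newcommand{\Dg}{{\cal D}}
\newcommand{\Fg}{{\cal F}}
\newcommand{\Jg}{{\cal J}}
\newcommand{\Sg}{{\cal S}}
\newcommand{\Si}{\Sigma}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\les}{\lesssim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Wave Operators for Scaling Critical\\ Nonlinear Schr\"odinger Equations in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
Let $u$ be a solution, of any size and of only the scaling critical
regularity, of the cubic Schr\"odinger equation in $\R^m$, $m\geq2$,
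with finite scattering norm. It is shown that the wave operators for
$-\Delta\pm|u|^2$ are isomorphisms of $L^p$ and of the Fourier--Lebesgue
space $\widehat L^p$ for every $1<p<\infty$, with bounds which depend only
on critical norms of $u$. The same holds for all nonlinearities
$|u|^{2k}u$ with integer $k\geq 2/m$. Hence the initial data and the
scattering states have comparable $L^p$ norms, and estimates for the free
propagator, among them the extension estimates for the paraboloid, pass to
the nonlinear flow. For the cubic equation the proof rests on a square
function estimate for the integral kernel of the first Born term.
\end{abstract}

\section{Introduction}

Let $H_0=-\Delta$ on $\R^m$ and $U_0(t)=e^{-itH_0}$. We consider
\begin{equation}\label{nls}
i\partial_tu=H_0u+\mu|u|^{2k}u,\qquad \mu=\pm1,
\end{equation}
where $m,k\geq1$ are integers with $mk\geq2$. This excludes only the cubic
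equation on the line, which is of long range type. Throughout,
\[
s=\frac m2-\frac1k\geq0,\qquad a=\frac{m+2}2,\qquad r=\frac{2(m+2)}m ;
\]
the scaling of \eqref{nls} preserves the norm of $\dot H^s$. A global strong
solution $u\in C(\R;\dot H^s)$ is called a {\it scattering solution} if
\[
\|u\|_\ast=\|u(0)\|_{\dot H^s}+\|u\|_{L^{k(m+2)}(\R^{1+m})}<\infty .
\]
The following facts are known (see e.g. \cite{Tb,Y87}).
\begin{enumerate}
\item[(i)] Small data produce scattering solutions. For $\mu=1$, so do all
data in $\dot H^s$ if $(m,k)$ is $(1,2)$, $(2,1)$, $(3,2)$ or $(4,1)$
(\cite{D1,D2,CKSTT,RV}). If $\mu=1$ and $(m,k)=(3,1)$, every solution which
stays bounded in $\dot H^{1/2}$ is a scattering solution (\cite{KM}).
\item[(ii)] A scattering solution satisfies
$\||D|^su\|_{L^q_tL^l_x}\leq C(\|u\|_\ast)\|u(0)\|_{\dot H^s}$ whenever
$2/q+m/l=m/2$, $q>2$, $2\leq l\leq\infty$. Its profile $v(t)=U_0(-t)u(t)$ has
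limits $u_\pm=v(\pm\infty)$ in $\dot H^s$.
\item[(iii)] The potential $V=\mu|u|^{2k}$ belongs to $L^a(\R^{1+m})$, and
$H_0+V(t)$ generates a unitary propagator $U(t,\tau)$ on $L^2$. The operators
\[
\W(t,\tau)=U_0(-t)U(t,\tau)U_0(\tau)
\]
extend continuously in $\Bb(L^2)$ to $t,\tau\in[-\infty,\infty]$.
\end{enumerate}
The wave operators are $W_\pm=\W(0,\pm\infty)$. Since $u$ solves the linear
equation with potential $V$, we have $u(0)=W_\pm u_\pm$. Thus a bound for
$W_\pm$ in $L^p$ is also one for the nonlinear wave operator
$u_\pm\mapsto u(0)$.

For a potential which does not depend on time, the reason for studying
$W_\pm$ in $L^p$ is that one theorem then carries the $L^p$ theory of $H_0$
over to $H_0+V$. This program was started by Yajima \cite{Y95}. It has been
pushed to critical classes of potentials in \cite{Be} and to threshold
singularities in \cite{Y15,GG}; see \cite{CMY} for recent end point results.
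The transferred estimates are mostly used for nonlinear equations, and it is
natural to ask whether the nonlinear flow itself obeys such a theorem.

Much less is known about this question. Soffer and Wu \cite{SW} proved $L^p$
bounds at high frequencies for some classes of time dependent potentials in
$\R^3$. For certain nonlinear equations they showed that the profile of an
$H^1$-bounded solution converges in $L^p$, $p>6$, with bounds depending on the
$H^1\cap L^p$ norm of the data. Locally in time, $L^p$ norms of the profile
were used by Zhou \cite{Zh}. At the critical regularity, the dispersive
estimate with linear dependence on the data was obtained by Fan, Killip, Visan
and Zhao \cite{FKVZ} for the mass-critical equation with $m\leq3$, and by
Kowalski \cite{Ko} for the energy-critical one with $m=3,4$. We know of no
earlier bound for the wave operators at this regularity. We prove the
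following theorem, in which $\|f\|_{\widehat L^p}=\|\hat f\|_p$.

\begin{theorem}\label{main}
Let $u$ be a scattering solution of \eqref{nls}, let $1<p<\infty$ and let $X$
be $L^p(\R^m)$ or $\widehat L^p(\R^m)$. Then the following hold with a constant
$C$ which depends only on $m,k,p$ and an upper bound for $\|u\|_\ast$.
\begin{enumerate}
\item[{\rm(1)}] $\W(t,\tau)$ is a norm continuous $\Bb(X)$-valued function of
$t,\tau\in[-\infty,\infty]$ and $\|\W(t,\tau)\|_{\Bb(X)}\leq C$. In particular,
$W_\pm$ are isomorphisms of $X$. If $\|u\|_\ast\leq1$, then
\begin{equation}\label{small}
\|\W(t,\tau)-1\|_{\Bb(X)}\leq C\|u\|_\ast^{2k}.
\end{equation}
\item[{\rm(2)}] If $v(\tau)\in X$ for one $\tau\in[-\infty,\infty]$, then $v$
is continuous from $[-\infty,\infty]$ to $X$ and
\[
C^{-1}\|u(0)\|_X\leq\|v(t)\|_X\leq C\|u(0)\|_X,\qquad -\infty\leq t\leq\infty .
\]
\end{enumerate}
\end{theorem}

For instance, every $L^2$ solution of the defocusing cubic equation in the
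plane almost conserves all the norms $\|\hat u(t)\|_p$ and
$\|U_0(-t)u(t)\|_p$, $1<p<\infty$, with constants depending only on $p$ and
the mass.

By statement (2), every estimate for $U_0(t)$ on $X$ at a fixed time holds for
$u(t)$. In particular
\[
\|u(t)\|_{p'}\leq C|t|^{-m(1/p-1/2)}\|u(0)\|_p,\qquad 1<p\leq2,
\]
for all $(m,k)$. For $p>1$ this contains the decay estimates of \cite{FKVZ}
with $m=1,2$ and those of \cite{Ko}. (These papers also reach $p=1$ in some
cases.) Space-time estimates are inherited as well.

\begin{corollary}\label{cor}
Let $u$, $p$ and $X$ be as in Theorem \ref{main}, with $u(0)\in X$. Let $I$ be
an interval, $\max(p,p')\leq q<\infty$, and let $Z=W^{\sigma,l}(\R^m)$,
$\sigma\in\R$, $1<l<\infty$. If $\|U_0(t)f\|_{L^q(I;Z)}\leq C_0\|f\|_X$ for all
$f\in X$, then
\[
\|u\|_{L^q(I;Z)}\leq C(m,k,p,q,\|u\|_\ast)\,C_0\,\|u(0)\|_X .
\]
\end{corollary}

This applies to the local smoothing estimates in $L^p$, $p\geq2$. It also
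applies to every valid extension estimate
$\|U_0(t)f\|_{L^q(\R^{1+m})}\leq C\|\hat f\|_p$, because such an estimate forces
$q=(m+2)p'/m>2(m+1)/m$, and so $q>\max(p,p')$.

The end points are different: \eqref{small} is false for $L^1$ and $L^\infty$
when $(m,k)=(2,1)$ (Section \ref{ends}). We do not decide whether statement (2)
survives there, and we do not treat non-integer $k$.

The main case is $k=1$. For $k\geq2$ and $s>0$, the operator
$U_0(-t)V(t)U_0(t)$ turns out to be integrable in $t$ with values in
$\Bb(L^p)$, and Gronwall's inequality suffices. For the cubic equation in the
plane this approach fails already for $p=2$, where it would need the false
$L^2_tL^\infty_x$ Strichartz estimate (\cite{MS}). We use instead the
oscillation in $t$ of the integral kernel. Section 2 shows that a square
function of the kernel controls the whole Dyson series, and reduces the theorem
to potentials which are products of free waves. Section 3 collects tools.
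The square function is estimated for $k=1$ in Section 4, and $k\geq2$ is
treated in Section 5.

We use the following notation. $\hat f(\xi)=\Fg f(\xi)=\int e^{-ix\xi}f(x)dx$,
and $\Ag$ is the Wiener algebra with norm
$\|f\|_\Ag=(2\pi)^{-m}\|\hat f\|_1$. $\Dg$ is the space of $h$ with
$\hat h\in C_0^\infty(\R^m\setminus\{0\})$. $\Si$ is the unit sphere of $\R^m$.
$\Bb(X)$ is the space of bounded operators on $X$, and an integral operator is
identified with its kernel. We write $A\les B$ for $A\leq CB$; the letter $c$
denotes small positive constants.

\section{Reduction to products of free waves}

\subsection{The square function of the kernel}

Let $V\in L^1_{\rm loc}(\R;\Ag)$ be complex valued. By the formula for the
kernel of $U_0(t)$, the operator $A(t)=U_0(-t)V(t)U_0(t)$ has the kernel
\begin{equation}\label{kernel}
A(t;x,x')=(4\pi|t|)^{-m}e^{i(|x'|^2-|x|^2)/4t}\,
\hat V\Big(t,\frac{x'-x}{2t}\Big),\qquad t\neq0 .
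\end{equation}
Its modulus is a function of $x'-x$ with integral $\|V(t)\|_\Ag$. Hence, as in
\cite{JSS},
\begin{equation}\label{jss}
\|A(t)\|_{\Bb(L^p)}\leq\|V(t)\|_\Ag,\qquad 1\leq p\leq\infty .
\end{equation}
For a bounded interval $J$, and a finite family $\Jg$ of disjoint bounded
intervals, we define
\[
K_J(x,x')=\int_JA(t;x,x')dt,\qquad
K_\Jg(x,x')=\Big(\sum_{J\in\Jg}|K_J(x,x')|^2\Big)^{1/2},
\]
and we put
\[
[V]_p=\sup_\Jg\|K_\Jg\|_{\Bb(L^p)} .
\]
This quantity is subadditive in $V$, also for series which converge in
$L^1_{\rm loc}(\R;\Ag)$, and it is logarithmically convex in $1/p$ by the
Riesz--Thorin theorem. For any interval $I$,
\begin{equation}\label{props}
[1_I(t)V]_p\leq[V]_p,\qquad[\overline V]_p=[V]_{p'},\qquad
[V]_p\leq\|V\|_{L^1(\R;\Ag)} .
\end{equation}

Theorem \ref{main} will follow from the next two propositions.

\begin{proposition}\label{dyson}
Let $1<p_1<\infty$ and let $p$ lie strictly between $2$ and $p_1$. Suppose that
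$V\in L^a(\R^{1+m})\cap L^1(\R;\Ag)$ and $\|V\|_a+[V]_{p_1}\leq\Lambda$. Then the
operators $\W(t,\tau)$ associated with $V$ satisfy
\[
\|\W(t,\tau)\|_{\Bb(L^p)}\leq C(m,p,p_1,\Lambda),\qquad \tau\leq t .
\]
\end{proposition}

\begin{proposition}\label{free}
Let $h_1,\dots,h_{2k}\in\Dg$, $u_j=U_0(t)h_j$ and
$V=u_1\bar u_2\cdots u_{2k-1}\bar u_{2k}$. Let $1<p<\infty$.
\begin{enumerate}
\item[{\rm(1)}] If $k=1$, $m\geq2$, or if $(m,k)=(1,2)$, then
$[V]_p\les\prod_j\|h_j\|_{\dot H^s}$.
\item[{\rm(2)}] If $k\geq2$ and $s>0$, then
$\int_\R\|A(t)\|_{\Bb(L^p)}dt\les\prod_j\|h_j\|_{\dot H^s}$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{dyson}}

We need a crude form of the multilinear lemma of Christ and Kiselev \cite{CK}.
For $\alpha=(\alpha_1,\dots,\alpha_{2^\ell})$ and a dyadic block $I$ of indices, let
\[
g(\alpha,I)=\sum_{\lam=0}^{\log_2|I|}
\Big(\sum_{I'\subset I,\ |I'|=2^\lam}\Big|\sum_{j\in I'}\alpha_j\Big|^2\Big)^{1/2},
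\]
where $I'$ runs over dyadic blocks.

\begin{lemma}\label{ck}
For any $n$ such sequences $\alpha^1,\dots,\alpha^n$,
\[
\Big|\sum_{j_1<\dots<j_n,\ j_i\in I}\alpha^1_{j_1}\cdots\alpha^n_{j_n}\Big|
\leq C_n(\ell+1)^{n-1}\prod_{i=1}^ng(\alpha^i,I).
\]
\end{lemma}
\begin{proof}
The case $n=1$ is clear. For $n\geq2$, sort the terms according to the smallest
dyadic block $I'$ which contains all the indices, and to the number of indices
in its left half. Each class contributes a product of two ordered sums of lower
order, over the two halves of $I'$. By induction the total is at most
$C_n(\ell+1)^{n-2}\sum_{I'}\prod_ig(\alpha^i,I')$. For blocks of a fixed length,
$\sum_{I'}g(\alpha,I')^2\leq g(\alpha,I)^2$ by Minkowski's inequality. H\"older's
inequality and summation over the lengths finish the proof.
\end{proof}

We may assume $V\neq0$. Constants in the rest of this subsection may depend on
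$\Lambda$. For a bounded interval $J$ with end points $\tau\leq t$ we write
$\W(J)=\W(t,\tau)$. By \eqref{jss} the Dyson series
\[
\W(J)=\sum_{n\geq0}(-i)^nB_n(J),\qquad
B_n(J)=\int_{\tau<t_1<\dots<t_n<t}A(t_n)\cdots A(t_1)\,dt_1\cdots dt_n,
\]
converges in $\Bb(L^p)$. Define
\[
\w(J)=\int_J\Big(\|V(t)\|_a^a+\frac{\|V(t)\|_\Ag}{\|V\|_{L^1(\R;\Ag)}}\Big)dt
\leq\Lambda^a+1 .
\]
By repeated bisection we divide $J$ into consecutive intervals
$J_1,\dots,J_{2^\ell}$ with equal values of $\w$. We call this partition
$\Jg_\ell$ and set
\[
B_n^\ell(J)=\sum_{j_1<\dots<j_n}K_{J_{j_n}}\cdots K_{J_{j_1}} .
\]

\paragraph{Estimates in $L^2$.}
By Strichartz' estimates, $E\colon f\mapsto U_0(t)f$ is bounded from $L^2$ to
$L^r(\R^{1+m})$, and $G\colon F\mapsto\int_{-\infty}^tU_0(t-t')F(t')dt'$ is
bounded from $L^{r'}$ to $L^r$. We have $1/r'=1/r+1/a$ and
$B_n(J)=E^\ast V_J(GV_J)^{n-1}E$, where $V_J=1_JV$. Therefore
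\begin{equation}\label{l2}
\|B_n(J)\|_{\Bb(L^2)}\leq(C\|V_J\|_a)^n\leq(C\w(J)^{1/a})^n .
\end{equation}
The operator $B_n^\ell(J)$ is obtained by replacing each $G$ by $G-G_\ell$,
where $G_\ell=\sum_j1_{J_j}G1_{J_j}$. Since $r'<r$, the $G_\ell$ are uniformly
bounded from $L^{r'}$ to $L^r$. Since $1-2/r=1/a$, H\"older's inequality gives
\[
|\langle V_JG_\ell V_JF,F'\rangle|\les2^{-2\ell/a}\sum_j\|1_{J_j}F\|_r\|1_{J_j}F'\|_r
\leq2^{-\ell/a}\|F\|_r\|F'\|_r .
\]
It follows that
\begin{equation}\label{l2diff}
\|B_n(J)-B_n^\ell(J)\|_{\Bb(L^2)}\leq C_n2^{-\ell/a}.
\end{equation}

\paragraph{Estimates in $L^p$.}
Apply Lemma \ref{ck}, for fixed $x_0,\dots,x_n$, to
$\alpha^i_j=K_{J_j}(x_i,x_{i-1})$. It shows that the kernel of $B_n^\ell(J)$ is
dominated by that of the operator
$C_n(\ell+1)^{n-1}(K_{\Jg_0}+\dots+K_{\Jg_\ell})^n$. Hence
\[
\|B_n^\ell(J)\|_{\Bb(L^{p_1})}\leq C_n(\ell+1)^{2n-1}.
\]
Take $p_2$ strictly between $p$ and $p_1$. Interpolation with \eqref{l2diff}
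gives $\|B_n^{\ell+1}(J)-B_n^\ell(J)\|_{\Bb(L^{p_2})}\leq C_n2^{-c\ell}$, and so
$\|B_n(J)\|_{\Bb(L^{p_2})}\leq C_n$. A second interpolation, with \eqref{l2},
yields a number $\beta\in(0,1)$, independent of $n$, such that
\begin{equation}\label{bn}
\|B_n(J)\|_{\Bb(L^p)}\leq C_n\,\w(J)^{n\beta}.
\end{equation}

\paragraph{Summation of the series.}
As in the extension theorem for rough paths \cite{Ly}, finitely many of the
bounds \eqref{bn} are enough. Norms are now those of $\Bb(L^p)$. Choose $N$ with
$\gamma=(N+1)\beta>1$, and put
\[
\W_N(J)=\sum_{n\leq N}(-i)^nB_n(J),\qquad\delta(J)=\|\W(J)-\W_N(J)\| .
\]
Let $\w=\w(J)\leq1$ and let $J'$, $J''$ be the earlier and the later half of
$J$. From $B_n(J)=\sum_jB_j(J'')B_{n-j}(J')$ and \eqref{bn} we get, for some $C_0$,
\[
\|\W_N(J)-1\|\leq C_0\w^\beta,\qquad\|\W_N(J'')\W_N(J')-\W_N(J)\|\leq C_0\w^\gamma .
\]
As $\W(J)=\W(J'')\W(J')$, this implies
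\[
\delta(J)\leq C_0\w^\gamma+(1+C_0\w^\beta)(\delta(J')+\delta(J''))+\delta(J')\delta(J'').
\]
Let $C_1=2C_0/(1-2^{1-\gamma})$, and choose $\w_0\in(0,1]$ with
$2C_0C_1\w_0^\beta+C_1^2\w_0^\gamma\leq C_0$. If $\w(J)\leq\w_0$, the inequality
\begin{equation}\label{ind}
\delta(J)\leq C_1\w(J)^\gamma
\end{equation}
then holds for $J$ as soon as it holds for $J'$ and $J''$. By \eqref{jss} we have
$\delta(J)\leq C_V\w(J)^{N+1}$, and $N+1>\gamma$. So \eqref{ind} holds when
$\w(J)$ is below a threshold depending on $V$, and by induction it holds whenever
$\w(J)\leq\w_0$. For such $J$ we have $\|\W(J)\|\leq1+C_0+C_1$. Any interval is a
union of at most $1+(\Lambda^a+1)/\w_0$ such intervals, and the proposition
follows.\qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

We assume Proposition \ref{free} for the moment.

\paragraph{Statement (1).}
Let $q=2k+1$, $1/l=1/2-2/(mq)$ and $\tilde l=mkq$. Then $1/\tilde l=1/l-s/m$ and
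$1/l+2k/\tilde l=1/2$. The fractional Leibniz rule, Sobolev's inequality and (ii)
give
\[
\Gamma:=\|u(0)\|_{\dot H^s}+\||u|^{2k}u\|_{L^1(\R;\dot H^s)}
\leq C(\|u\|_\ast)\|u\|_\ast .
\]
Duhamel's formula writes $u$ as a Bochner integral in $L^{k(m+2)}(\R^{1+m})$ of
free waves cut off to intervals of time, with total $\dot H^s$ norm at most
$\Gamma$. Thus $u$ is the limit in that space of finite sums
\[
u^{(n)}=\sum_j1_{I_j}(t)U_0(t)h_j,\qquad h_j\in\Dg,\quad
\sum_j\|h_j\|_{\dot H^s}\leq\Gamma,
\]
with bounded intervals $I_j$. The potentials $V_n=\mu|u^{(n)}|^{2k}$ belong to
$L^1(\R;\Ag)$, satisfy $\|V_n\|_a\les\Gamma^{2k}$ and converge to $V$ in $L^a$.
By \eqref{l2}, applied on finitely many subintervals, the associated operators
$\W_n(t,\tau)$ converge to $\W(t,\tau)$ in $\Bb(L^2)$.

We expand $V_n$ into products of free waves. In case (1) of Proposition
\ref{free}, \eqref{props} gives $[V_n]_{p_1}\les\Gamma^{2k}$ for all
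$1<p_1<\infty$, and Proposition \ref{dyson} applies. In case (2) we use
Gronwall's inequality. In either case
$\|\W_n(t,\tau)\|_{\Bb(L^p)}\leq C(\Gamma)$ for $\tau\leq t$ and $1<p<\infty$.
The same argument bounds the operators associated with $zV_n$, for complex
$|z|\leq\Gamma^{-2k}$, by a constant independent of $\Gamma$. They are analytic in
$z$, so Schwarz's lemma gives $\|\W_n(t,\tau)-1\|_{\Bb(L^p)}\les\Gamma^{2k}$ if
$\Gamma\leq1$. These bounds pass to the limit $n\to\infty$ and to infinite
$t,\tau$. For $\tau>t$ we use $\W(t,\tau)=\W(\tau,t)^\ast$.

For any $t_0$, the potential $V_n(\cdot+t_0)$ has the same form as $V_n$, with
the same $\Gamma$. So the bounds also hold for $U_0(t_0)\W(t,\tau)U_0(-t_0)$. Let
$M$ be the multiplication by $e^{i|x|^2/4t_0}$. Up to a constant factor,
$U_0(t_0)$ is $\Fg M$ followed by a dilation and by $M$. Hence the bounds hold for
$\Fg M\W(t,\tau)M^{-1}\Fg^{-1}$. Since $M\to1$ strongly in $L^2$ as
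$t_0\to\infty$, they hold for $\Fg\W(t,\tau)\Fg^{-1}$, which settles the case of
$\widehat L^p$. Norm continuity follows from (iii) by interpolation, since $p$ is
arbitrary.

\paragraph{Statement (2).}
It suffices to show that $v(t)=\W(t,\tau)v(\tau)$ if $v(\tau)\in X$. Let
$\|w\|_{Y(J)}$ be the sum of the norms of $|D|^sw$ in $L^r(J\times\R^m)$ and of $w$
in $L^{k(m+2)}(J\times\R^m)$. The Leibniz rule gives
\[
\||D|^s(Vw)\|_{L^{r'}(J\times\R^m)}\les\|u\|_{Y(J)}^{2k}\|w\|_{Y(J)} .
\]
Thus the linear equation with potential $V$ is well posed in $\dot H^s$, with the
profile prescribed at any $\tau\in[-\infty,\infty]$, and $u$ is its solution with
profile $v(\tau)$. For data in $H^s$ the solution agrees with the $L^2$ solution,
since both are given by the same Neumann series. By smoothly removing low
frequencies we approximate $v(\tau)$ in $\dot H^s\cap X$ by elements of
$H^s\cap X$. The identity follows.\qed

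\paragraph{Proof of Corollary \ref{cor}.}
For $t_0<t_1<\dots<t_N$, consider the map
\[
f\mapsto\big(\W(t_j,0)f-\W(t_{j-1},0)f\big)_{j=1}^N .
\]
The $j$-th entry has $L^2$ norm
$\les\|VU(\cdot,0)f\|_{L^{r'}((t_{j-1},t_j)\times\R^m)}$, so the map is bounded
from $L^2$ to $\ell^{r'}(L^2)$. By the theorem it is bounded from $L^{p_1}$ to
$\ell^\infty(L^{p_1})$ for all $1<p_1<\infty$, and likewise for $\widehat L^{p_1}$.
We interpolate, with $p_1$ close to $1$ or $\infty$. Since $r'<2$, we find that
$v$ has $q_0$-variation in $X$ at most $B=C\|u(0)\|_X$ for some $q_0<\max(p,p')$.

We conclude by the usual stopping time argument (cf. \cite{HHK}). Let $w_n$,
$n\geq0$, be the step function which is updated to the current value of $v$ each
time $v$ has moved by $2^{-n}B$, and let $w_{-1}=0$. Then $w_n\to v$ uniformly,
and $w_n-w_{n-1}$ has $O(2^{nq_0})$ steps with values of norm $O(2^{-n}B)$. Hence
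$\|U_0(t)(w_n-w_{n-1})\|_{L^q(I;Z)}\les C_0B\,2^{-n(1-q_0/q)}$, which is
summable.\qed

\section{Preliminaries}

\subsection{Results from harmonic analysis}

For an interval $I\subset\R$, let $\Pi_I$ be the Fourier multiplier on $\R$ with
symbol $1_I$. For a finite family of disjoint, possibly unbounded, intervals put
$\Sg\varphi=(\sum_I|\Pi_I\varphi|^2)^{1/2}$. No constant below depends on the
family. We shall use two published results.

\begin{lemma}[Rubio de Francia \cite{RdF}]\label{rdf}
$\|\Sg\varphi\|_q\leq C_q\|\varphi\|_q$ for $2\leq q<\infty$.
\end{lemma}

\begin{lemma}[Tao \cite{T}]\label{tao}
Let $m\geq2$ and ${\cal E}g(t,z)=\int e^{i(z\cdot x+t|x|^2)}g(x)dx$. If $g_1$ and
$g_2$ are supported in two fixed disjoint closed cubes and $q>(m+3)/(m+1)$, then
$\|{\cal E}g_1\,{\cal E}g_2\|_{L^q(\R^{1+m})}\leq C\|g_1\|_2\|g_2\|_2$.
\end{lemma}

The constant is unchanged if both cubes are translated by the same vector. The
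exponent $q=9/5$ is allowed for all $m\geq2$.

We also need a local form of Bessel's inequality. For $L>0$ write
\[
\langle\varphi\rangle_L=\Big(\frac1L\int_{|y|<L}|\varphi(y)|^2dy\Big)^{1/2}.
\]

\begin{lemma}\label{bessel}
$\langle\Sg\varphi\rangle_L\les\sum_{j\geq1}\langle\varphi\rangle_{2^jL}$ for
$\varphi\in L^2(\R)$.
\end{lemma}
\begin{proof}
The part of $\varphi$ in $|y|<2L$ is handled by Plancherel's theorem. Suppose next
that $\varphi$ is supported in $R\leq|y|<2R$, where $R=2^jL$, $j\geq1$. Fix
$|y|<L$ and let
\[
g(\eta)=\frac1{2\pi i}\int\frac{e^{i\eta(y-y')}}{y-y'}\varphi(y')dy' .
\]
Then $\Pi_{(\alpha,\beta)}\varphi(y)=g(\beta)-g(\alpha)$, and
$R\|g\|_2+\|g'\|_2\les\|\varphi\|_2$. Moreover,
\[
|g(\beta)-g(\alpha)|^2\les\int_\alpha^\beta(R|g|^2+R^{-1}|g'|^2)d\eta,
\]
by Schwarz' inequality if $\beta-\alpha\leq1/R$, and by Sobolev's inequality
otherwise. Summing over the intervals we get
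$\Sg\varphi(y)\les\langle\varphi\rangle_{2R}$. It remains to sum over $j$.
\end{proof}

The last lemma is the standard decomposition by level sets (cf. \cite{KT}).

\begin{lemma}\label{level}
For $0\leq H\in L^2(\R^m)$ there are disjoint sets $F_j$, $j\in\Z$, which cover
$\{H>0\}$ up to a null set, and numbers $c_j\geq0$, such that
\[
|F_j|\leq2^{jm},\qquad H\leq c_j2^{-jm/2}\ \mbox{on }F_j,\qquad
\sum_jc_j^2\les\|H\|_2^2 .
\]
\end{lemma}
\begin{proof}
With $H^\ast$ the decreasing rearrangement of $H$, take
$F_j=\{H^\ast(2^{jm})<H\leq H^\ast(2^{(j-1)m})\}$ and
$c_j=2^{jm/2}H^\ast(2^{(j-1)m})$.
\end{proof}

\subsection{The kernel for a product of two free waves}

Let $m\geq2$. For $\theta\in\Si$, $y\in\R$ and $\rho>0$ we define
\begin{equation}\label{phi}
\Phi(\theta,y,\rho)=\int_{\theta^\perp}h_1(y\theta+b)\,
\overline{h_2((y+\rho)\theta+b)}\,db .
\end{equation}
The next lemma resolves $K_J$ into one dimensional operators. It is modeled on
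the formula for the first Born term in \cite{Y95}. Related identities, for the
integral over all times, appear in \cite{PV,FGH}.

\begin{lemma}\label{rep}
Let $h_1,h_2$ be Schwartz functions and $V=U_0(t)h_1\,\overline{U_0(t)h_2}$. If $J$
is a bounded interval with $0\notin J$ and $J^\ast=\{1/(2t):t\in J\}$, then
\[
K_J(x,x+\rho\theta)=\tfrac12(2\pi\rho)^{1-m}
\big(\Pi_{\rho J^\ast}|D_y|^{m-2}\Phi\big)(\theta,x\cdot\theta,\rho),
\]
where the multipliers act in $y$.
\end{lemma}
\begin{proof}
The formula for the kernel of $U_0(t)$ gives
\[
\hat V(t,z/2t)=\int e^{i(|X|^2-|X+z|^2)/4t}h_1(X)\overline{h_2(X+z)}dX .
\]
Insert this in \eqref{kernel} with $z=\rho\theta$ and write $X=y\theta+b$. We obtain
\[
A(t;x,x+\rho\theta)=(4\pi|t|)^{-m}\int_\R
e^{i\rho(x\cdot\theta-y)/2t}\Phi(\theta,y,\rho)dy .
\]
Now integrate over $J$, with $\eta=\rho/2t$ as the new variable.
\end{proof}

\section{Proof of Proposition \ref{free} for $k=1$}

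In this section $m\geq2$ and $s=(m-2)/2$. To treat waves of different
frequencies we let one of the functions in \eqref{phi} depend on $\theta$.

For $0<\nu<1$, divide $\Si$ into the Voronoi cells $\Si_\kappa$ of a maximal
$\nu$-separated set; for $\nu=1$ take the single cell $\Si$. A {\it $\nu$-family} is
a collection $h=(h_\kappa)$ of functions in $L^2(\R^m)$. We write
\[
h^\theta=h_\kappa\ \mbox{ for }\theta\in\Si_\kappa,\qquad
|h|=\Big(\sum_\kappa|h_\kappa|^2\Big)^{1/2},\qquad\|h\|_q=\big\||h|\big\|_q .
\]
Let $h_i$ be a $\nu_i$-family, $i=1,2$, where $\max(\nu_1,\nu_2)=1$, and put
$\nu=\nu_1\nu_2$. We define $\Phi$ by \eqref{phi} with $h_i^\theta$ in place of
$h_i$. Fix a finite family $\Jg^\ast$ of disjoint intervals. We let
$\Sg\Phi(\theta,\cdot,\rho)$ be the square function in $y$ for the family
$\rho\Jg^\ast$, and we set
\[
Tf(x)=\int_\Si\int_0^\infty\Sg\Phi(\theta,x\cdot\theta,\rho)\,
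f(x+\rho\theta)\,d\rho\,d\theta .
\]

\begin{proposition}\label{key}
For $2\leq p<\infty$ there are $C,c>0$, depending only on $m$ and $p$, such that
$\|T\|_{\Bb(L^p)}\leq C\nu^{s+c}\|h_1\|_2\|h_2\|_2$.
\end{proposition}

We first show that this implies Proposition \ref{free} for $k=1$. By
\eqref{props} we may assume $p\geq2$. At the cost of a factor $2$, we may assume
that no interval of $\Jg$ contains $0$. Then $|D_y|^{m-2}$ is a constant multiple
of $\partial_y^{m-2}$ on each frequency interval $\rho J^\ast$. By Lemma \ref{rep}
and Leibniz' formula, $K_\Jg$ is dominated by a constant times the sum of the
operators $T$ formed with the pairs $(\partial^\alpha h_1,\partial^\beta h_2)$,
$|\alpha|+|\beta|=m-2$. If $m=2$ we apply Proposition \ref{key} with $\nu=1$.

If $m\geq3$ we decompose $h_1$ and $h_2$ into Littlewood--Paley pieces. Consider
two pieces with frequencies $N\geq N'$, in either order, and let $\nu=N'/N$. By
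Plancherel's theorem on $\theta^\perp$, the function $\Phi(\theta,\cdot,\cdot)$
involves only those frequencies $\xi$ of the higher piece $g$ for which
${\rm dist}(\xi,\R\theta)\leq2N'$. Let $\hat g_\kappa$ be the restriction of
$\hat g$ to the union of these tubes over $\theta\in\Si_\kappa$. The unions have
bounded overlap in $|\xi|\sim N$. So $g$ may be replaced by the $\nu$-family
$(g_\kappa)$, whose norm is $\les\|g\|_2$. By Proposition \ref{key}, the
contribution of the two pieces is at most a constant times
\[
N^{m-2}\nu^{s+c}=(N'/N)^c\,(NN')^s
\]
times the product of their $L^2$ norms. Schur's test sums this to
$C\|h_1\|_{\dot H^s}\|h_2\|_{\dot H^s}$, as required.

Proposition \ref{key} is proved by the following series of lemmas. We denote by
$T_n$ the part of $T$ in which $2^n\leq\rho<2^{n+1}$, and we begin with $T_0$.

\subsection{Estimates of $\Phi$}

Let $D=\Si\times\R\times[1,2]$.

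\begin{lemma}\label{lebesgue}
We have
\begin{align}
\|\Phi\|_{L^2(D)}&\les\nu^{s+1/2}\|h_1\|_2\|h_2\|_2,\label{e1}\\
\|\Phi\|_{L^1(D)}&\les\|h_1\|_1\|h_2\|_1,\label{e2}\\
\|\Phi\|_{L^{9/4}(D)}&\les\|h_1\|_2\|h_2\|_2,\label{e3}\\
\|\Phi\|_{L^2(D)}&\les\|h_1\|_{2m/(2m-1)}\|h_2\|_\infty,\label{e4}
\end{align}
and \eqref{e4} also holds with $h_1$ and $h_2$ exchanged.
\end{lemma}
\begin{proof}
Schwarz' inequality gives
$\|\Phi(\theta,\cdot,\cdot)\|_2\leq\|h_1^\theta\|_2\|h_2^\theta\|_2$. One of the
factors is independent of $\theta$, and $|\Si_\kappa|\les\nu^{m-1}$ for the cells
of the other. This proves \eqref{e1}.

As $|h_i^\theta|\leq|h_i|$, we may assume in the other estimates that $h_1,h_2$ are
single non-negative functions. Then \eqref{e2} follows from Fubini's theorem. For
\eqref{e4} we note that
\[
\int_\Si\int_\R\Big(\int_{\theta^\perp}h_1(y\theta+b)db\Big)^2dy\,d\theta
=C\iint\frac{h_1(X)h_1(X')}{|X-X'|}dXdX',
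\]
and we apply the Hardy--Littlewood--Sobolev inequality. The exchanged estimate is
obtained in the same way.

To prove \eqref{e3}, tile $\R^m$ by cubes $Q$ of diameter $1/4$. Only the pairs
$(h_11_Q,h_21_{Q'})$ with $1/2\leq{\rm dist}(Q,Q')\leq2$ contribute on $D$, and each
cube occurs in boundedly many of them. By Schwarz' inequality it suffices to treat
one pair $(g_1,g_2)$. For its function $\Phi$,
\[
{\cal E}g_2\,\overline{{\cal E}g_1}(t,z)=\int_\Si\int_0^\infty\int_\R
e^{i\rho z\cdot\theta+it(2\rho y+\rho^2)}\Phi(\theta,y,\rho)\rho^{m-1}dy\,d\rho\,d\theta .
\]
The change of variables $(\theta,y,\rho)\mapsto(2\rho y+\rho^2,\rho\theta)$ has
Jacobian comparable to $1$ on the support of $\Phi$. Thus the Hausdorff--Young
inequality gives $\|\Phi\|_{9/4}\les\|{\cal E}g_1{\cal E}g_2\|_{9/5}$, and
Lemma \ref{tao} applies.
\end{proof}

In the rest of this subsection and in Lemma \ref{scale} we normalize
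$\|h_1\|_2,\|h_2\|_2\leq1$. The next lemma bounds the row integrals of $T_0$ after
an average at scale $L$, with only a logarithmic loss.

\begin{lemma}\label{average}
For all $x\in\R^m$ and $L>0$,
\[
\int_\Si\int_1^2\big\langle\Sg\Phi(\theta,x\cdot\theta+\cdot\,,\rho)\big\rangle_L\,
d\rho\,d\theta\les\nu^s\log^2(2+1/L).
\]
\end{lemma}
\begin{proof}
After translating $h_1$ and $h_2$ we may assume $x=0$. Put
\[
I(L)=\int_\Si\int_1^2\langle\Phi(\theta,\cdot,\rho)\rangle_L\,d\rho\,d\theta .
\]
By \eqref{e1}, $I(L)\les\nu^sL^{-1/2}$. In view of Lemma \ref{bessel}, it remains
to show that $I(L)\les\nu^s\log^{1/2}(2/L)$ for $L\leq1/2$.

We apply Schwarz' inequality to \eqref{phi} with the weight $|b|+L$. If $|y|<L$ and
$\rho\geq1$, then $y+\rho\geq1/2$. Hence
\[
\int_1^2\langle\Phi(\theta,\cdot,\rho)\rangle_L^2\,d\rho\leq\alpha(\theta)\beta(\theta),
\]
where, $\angle(\theta,X)$ being the angle between $\theta$ and $X$,
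\begin{align*}
\alpha(\theta)&=\frac1L\int_{|X\cdot\theta|<L}|h_1^\theta(X)|^2(|X|+L)\,dX,\\
\beta(\theta)&=\int_{\R^m}\frac{|h_2^\theta(X)|^2}{\frac12\sin\angle(\theta,X)+L}\,dX .
\end{align*}
For a cell $\Si_\kappa$ of a $\nu_i$-family and $X\neq0$ we have
\begin{gather*}
|\{\theta\in\Si_\kappa:|X\cdot\theta|<L\}|\les\nu_i^{m-2}\min(1,L/|X|),\\
\int_{\Si_\kappa}\frac{d\theta}{\sin\angle(\theta,X)+L}\les\nu_i^{m-2}\log(2/L).
\end{gather*}
(The logarithm is needed only for $m=2$.) Integrating first in $\theta$ and summing
over $\kappa$, we obtain $\int\alpha\,d\theta\les\nu_1^{m-2}$ and
$\int\beta\,d\theta\les\nu_2^{m-2}\log(2/L)$. Another use of Schwarz' inequality
gives the bound for $I(L)$.
\end{proof}

\subsection{Estimate of $\|T_0\|_{\Bb(L^p)}$}

We remove the average from Lemma \ref{average} by means of the smoothing property
of the Radon transform. This is where $p=\infty$ is lost.

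\begin{lemma}\label{row}
Let $R=T_01$ be the row integral of $T_0$. For $2\leq q<\infty$ and every unit cube
$Q$, we have $\|R\|_{L^q(Q)}\leq C_q\nu^s$.
\end{lemma}
\begin{proof}
We have $R(x)=\int_\Si\Psi(\theta,x\cdot\theta)d\theta$ with
$\Psi=\int_1^2\Sg\Phi\,d\rho$. By Plancherel's theorem and \eqref{e1},
$\|\Psi\|_{L^2(\Si\times\R)}\les\nu^s$. Let $R=\sum\psi_\lam\ast R$,
$\lam=1,2,4,\dots$, be an inhomogeneous Littlewood--Paley decomposition. The
integral of $|\psi_\lam|$ over $y\theta+\theta^\perp$ is
$\les\lam(1+\lam|y|)^{-2}$. Therefore Lemma \ref{average}, with $L=2^j/\lam$, gives
\[
|\psi_\lam\ast R(x)|\les\sum_{j\geq0}2^{-j}\int_\Si
\frac\lam{2^j}\int_{|y-x\cdot\theta|<2^j/\lam}\Psi(\theta,y)\,dy\,d\theta
\les\nu^s\log^2(2+\lam).
\]
On the other hand, the map $\Psi\mapsto R$ is the adjoint of the Radon transform.
By the Fourier slice theorem, the Radon transform of $g$ has norm
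$C\||\xi|^{-(m-1)/2}\hat g\|_2$ in $L^2(\Si\times\R)$. Hence
$\|\psi_\lam\ast R\|_2\les\lam^{-1/2}\nu^s$ for $\lam\geq2$. For these $\lam$ it
follows that
\[
\|\psi_\lam\ast R\|_q\les\nu^s\lam^{-1/q}\log^2(2+\lam),
\]
which is summable. The term with $\lam=1$ is $\les\nu^s$ in $L^\infty$.
\end{proof}

\begin{lemma}\label{scale}
For $3\leq p<\infty$, $\|T_0\|_{\Bb(L^p)}\leq C_p\,\nu^{s-2s/p}$.
\end{lemma}
\begin{proof}
The kernel of $T_0$ is
$K(x,x+\rho\theta)=\rho^{1-m}\Sg\Phi(\theta,x\cdot\theta,\rho)$ for $1\leq\rho<2$,
and it vanishes otherwise. Restrict $x$ to a unit cube $Q$. Lemma \ref{row} says that
$\|K\|_{L^q_xL^1_{x'}}\les\nu^s$, and Lemma \ref{rdf} and \eqref{e3} give
\[
\|K\|_{L^{9/4}_xL^{9/4}_{x'}}\les\|\Sg\Phi\|_{L^{9/4}(D)}\les1 .
\]
Choose $t=9/(5p)$ and $q=5p-9$. Then
\[
\frac1{p'}=1-t+\frac{4t}9,\qquad\frac1p=\frac{1-t}q+\frac{4t}9,
\]
and H\"older's inequality yields
$\|K\|_{L^p_xL^{p'}_{x'}}\les\nu^{s(1-t)}\leq\nu^{s-2s/p}$. Thus
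$\|T_0f\|_{L^p(Q)}\les\nu^{s-2s/p}\|f\|_{L^p(Q^\ast)}$, where $Q^\ast$ is the
$2$-neighborhood of $Q$. We sum the $p$-th powers over a tiling by unit cubes.
\end{proof}

\subsection{Summation over the scales}

The required decay comes from $L^2$.

\begin{lemma}\label{gain}
Suppose that $|h_i|\leq2^{-j_im/2}1_{F_i}$ with $|F_i|\leq2^{j_im}$, $i=1,2$. Then
\[
\|T_0\|_{\Bb(L^2)}\les\nu^{s+1/4}\,2^{-c(|j_1|+|j_2|)} .
\]
\end{lemma}
\begin{proof}
For fixed $\theta$, the $\rho$-integral in $T_0$ acts on each line parallel to
$\theta$ with the kernel $\Sg\Phi(\theta,y,y'-y)1_{[1,2)}(y'-y)$. Estimating by the
Hilbert--Schmidt norm and using Plancherel's theorem, we get
$\|T_0\|_{\Bb(L^2)}\les\|\Phi\|_{L^2(D)}$. By \eqref{e1} this is
$\les\nu^{s+1/2}$. It is therefore enough to prove
\begin{equation}\label{off}
\|\Phi\|_{L^2(D)}\les2^{-(|j_1|+|j_2|)/10},
\end{equation}
and to take a weighted geometric mean of the two bounds.

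By symmetry let $j_1\leq j_2$. If $j_2<0$, then \eqref{e2} and \eqref{e3} give
\[
\|\Phi\|_2\leq\|\Phi\|_1^{1/10}\|\Phi\|_{9/4}^{9/10}\les2^{(j_1+j_2)m/20}.
\]
If $j_2\geq0$, then \eqref{e4} gives
\[
\|\Phi\|_2\les2^{j_1(m-1)/2-j_2m/2}\leq2^{-j_2/2-(j_2-j_1)/2},
\]
and $|j_1|+|j_2|\leq2j_2+(j_2-j_1)$. In both cases \eqref{off} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $h_1,h_2$ be as in Lemma \ref{gain}. We interpolate between that lemma and
Lemma \ref{scale} with a large exponent $p_1>p$. If
$1/p=\vartheta/2+(1-\vartheta)/p_1$, the resulting power of $\nu$ is at least
$s+\vartheta/4-2s/p_1$. Since $\vartheta\to2/p$ as $p_1\to\infty$, this exceeds $s$
for a suitable $p_1$. Hence
\[
\|T_0\|_{\Bb(L^p)}\les\nu^{s+c}2^{-c(|j_1|+|j_2|)} .
\]
A dilation transforms $T_n$ into the operator $T_0$ formed with
$2^{nm/2}h_i(2^n\cdot)$ and the family $4^n\Jg^\ast$. Thus
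\[
\|T_n\|_{\Bb(L^p)}\les\nu^{s+c}2^{-c(|j_1-n|+|j_2-n|)},\qquad
\|T\|_{\Bb(L^p)}\les\nu^{s+c}2^{-c|j_1-j_2|/2}.
\]
For general $h_i$, apply Lemma \ref{level} to $|h_i|$ and write
$h_i=\sum_jh_i1_{F_{i,j}}$. Each term is $c_{i,j}$ times a $\nu_i$-family of the
kind just treated. The corresponding series for $\Phi$ converges in $L^2$, and
$\Sg$ is sublinear and continuous on $L^2$. We conclude that
\[
\|T\|_{\Bb(L^p)}\les\nu^{s+c}\sum_{j_1,j_2}c_{1,j_1}c_{2,j_2}2^{-c|j_1-j_2|/2}
\les\nu^{s+c}\|h_1\|_2\|h_2\|_2 .\qedhere
\]
\end{proof}

\subsection{The end points}\label{ends}

Let $(m,k)=(2,1)$ and suppose that \eqref{small} holds for $X=L^1$ or $L^\infty$.
Take $u(0)=\varepsilon h$, where $h\in C_0^\infty(\R^2)$ is radial and non-negative.
As $\varepsilon\to0$, the operator $i\mu\varepsilon^{-2}(\W(\infty,-\infty)-1)$
converges in $\Bb(L^2)$ to the first Born term for $V=|U_0(t)h|^2$. By Lemma
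\ref{rep}, the limit has the non-negative symmetric kernel
$(4\pi\rho)^{-1}\Phi(\theta,x\cdot\theta,\rho)$. Its row integral would thus be
$\les\|h\|_2^2$ almost everywhere, and by Fatou's lemma also at $x=0$. There it is a
constant times
\[
\int_0^\infty\!\!\int_0^\infty h(b)\,h\big(\sqrt{\rho^2+b^2}\big)\,d\rho\,db
\geq\frac12\Big(\int_0^\infty h(b)\,db\Big)^2 .
\]
If $h$ is a smooth truncation of $|x|^{-1}$ to $1\leq|x|\leq N$, the right side is of
order $\log^2N$, whereas $\|h\|_2^2$ is of order $\log N$. This is a contradiction.

\section{Proof of Proposition \ref{free} for $k\geq2$}

We denote by $P_\lam$, $\lam\in2^\Z$, the Littlewood--Paley projections in $x$.

\subsection{The case $s>0$}

The operator $A(t)$ is a product of $k$ operators of the form $U_0(-t)w(t)U_0(t)$
with $w=u_1\bar u_2$. It suffices to bound each of them in $L^k(\R;\Bb(L^p))$ by
$C\|h_1\|_{\dot H^s}\|h_2\|_{\dot H^s}$. Let first $h_1,h_2$ have unit $L^2$ norm and
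frequencies $N\geq N'$, in either order. We claim that
\begin{equation}\label{two}
\|w\|_{L^k(\R;\Ag)}\les(NN')^s,\qquad
\|w\|_{L^k_tL^\infty_x}\les(NN')^s(N'/N)^{1/(3k)} .
\end{equation}

The space-time Fourier transform of $w$ at $(\tau,\xi)$ is $C|\xi|^{-1}$ times the
integral of $\hat h_1(\eta+\xi)\overline{\hat h_2(\eta)}$ over the hyperplane
$|\eta+\xi|^2-|\eta|^2=-\tau$. The integrand lives in a ball of radius $O(N')$. So
Schwarz' inequality and Plancherel's theorem give
\[
\|P_\lam w\|_{L^2_{t,x}}\les\lam^{-1/2}(N')^{(m-1)/2}.
\]
Bernstein's inequality gives $\|P_\lam w\|_{L^\infty_tL^2_x}\les(N')^{m/2}$. Hence
\[
\|P_\lam w\|_{L^k(\R;\Ag)}\les\lam^{m/2}\|P_\lam w\|_{L^k_tL^2_x}\les(\lam N')^s .
\]
As $s>0$, we may sum over $\lam\les N$ to get the first estimate of \eqref{two}.

By the inequalities of Strichartz and Bernstein, a normalized free wave of
frequency $N$ has $L^q_tL^\infty_x$ norm $\les N^{m/2-2/q}$, provided that $q>2$ if
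$m\geq2$, and $q\geq4$ if $m=1$. We use $q=3k/2$ for the higher frequency and
$q=3k$ for the lower one. This is allowed, because $k\geq3$ if $m=1$, and it gives
the second estimate.

By \eqref{jss} and interpolation, the norm of $U_0(-t)w(t)U_0(t)$ in $\Bb(L^p)$ is at
most $\|w(t)\|_\Ag^{1-\vartheta}\|w(t)\|_\infty^\vartheta$, where
$\vartheta=2/\max(p,p')>0$. Its norm in $L^k_t$ is thus $\les(NN')^s(N'/N)^c$. Schur's
test sums the Littlewood--Paley pieces and proves statement (2).

\subsection{The case $(m,k)=(1,2)$}

We use two elementary bounds. By \eqref{props},
\begin{equation}\label{q1}
[P_\lam V]_q\les\lam^{1/2}\|P_\lam V\|_{L^1_tL^2_x},\qquad1\leq q\leq\infty .
\end{equation}
In \eqref{kernel} put $x'=x+z$, and take $\eta=z/2t$ as the variable of integration
in $K_J$. Plancherel's theorem in $x$ then gives
\[
\iint K_\Jg(x,x+z)^2dx\,dz\les\iint|\hat V(z/2\eta,\eta)|^2\frac{d\eta\,dz}{\eta^2}
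=2\iint|\hat V(t,\eta)|^2\frac{d\eta\,dt}{|\eta|}.
\]
Applied to $P_\lam V$, this yields
\begin{equation}\label{q2}
[P_\lam V]_2\les\lam^{-1/2}\|P_\lam V\|_{L^2_{t,x}} .
\end{equation}

Suppose first that $|\hat h_j|\leq\delta_j^{-1/2}1_{F_j}$ with $|F_j|\leq\delta_j$,
$j=1,\dots,4$. Let $\delta_-$, $\delta_+$ and $\delta$ be the minimum, the maximum and
the geometric mean of the $\delta_j$. We recall the identity of Ozawa and Tsutsumi
\cite{OT}, a consequence of Plancherel's theorem: for $\sigma>0$,
\[
\||D|^\sigma(u_i\bar u_j)\|_{L^2_{t,x}}^2
=C\iint|\xi-\eta|^{2\sigma-1}|\hat h_i(\xi)|^2|\hat h_j(\eta)|^2d\xi\,d\eta .
\]
With $\sigma=1/2$, the product rule in $\dot H^{1/2}\cap L^\infty$ and the
$L^4_tL^\infty_x$ Strichartz estimate, it gives $\||D|^{1/2}V\|_{L^1_tL^2_x}\les1$. With
$\sigma=1/4$ and the inequalities of Sobolev and Hardy--Littlewood--Sobolev, it gives
\[
\|u_j\|_{L^4_tL^8_x}\les\|\hat h_j\|_{8/3}\leq\delta_j^{-1/8},
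\]
so that $\|V\|_{L^1_tL^2_x}\les\delta^{-1/2}$. By \eqref{q1},
\[
[P_\lam V]_q\les\min(1,\lam/\delta)^{1/2}.
\]
Next, the $L^8_tL^4_x$ Strichartz estimate gives $\|V\|_{L^2_tL^1_x}\les1$. Also
$\|V\|_{L^2_{t,x}}\les\delta_-^{1/2}$, as we see by placing the wave with
$\delta_j=\delta_-$ in $L^\infty_{t,x}$ and the other three in $L^6_{t,x}$. By
\eqref{q2} and Bernstein's inequality,
\[
[P_\lam V]_2\les\min(1,\delta_-/\lam)^{1/2}.
\]
Interpolation now shows, for $1<p<\infty$, that
\[
[V]_p\les\sum_\lam\min(1,\lam/\delta)^c\min(1,\delta_-/\lam)^c
\les(\delta_-/\delta)^{c/2}\leq(\delta_-/\delta_+)^{c/8}.
\]

For general $h_j\in\Dg$, decompose each $\hat h_j$ by Lemma \ref{level}. The series
converge in $L^1$, so the resulting series for $V$ converges in
$L^1_{\rm loc}(\R;\Ag)$. Therefore
\[
[V]_p\les\sum_{n_1,\dots,n_4}2^{-c(\max n_j-\min n_j)/8}\prod_{j=1}^4c_{j,n_j}
\les\prod_{j=1}^4\|h_j\|_2 .
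\]
This completes the proof of Proposition \ref{free}, and with it that of Theorem
\ref{main} and Corollary \ref{cor}.

\begin{thebibliography}{99}

\bibitem{Be} M. Beceanu, {\it Structure of wave operators for a scaling-critical
class of potentials}, Amer. J. Math. {\bf 136} (2014), 255--308.

\bibitem{CMY} H. Cheng, C. Miao and X. Yao, {\it Endpoint mapping properties of wave
operators for Schr\"odinger operators in dimensions $n\geq3$}, arXiv:2610.00869.

\bibitem{CK} M. Christ and A. Kiselev, {\it WKB asymptotic behavior of almost all
generalized eigenfunctions for one-dimensional Schr\"odinger operators with slowly
decaying potentials}, J. Funct. Anal. {\bf 179} (2001), 426--447.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao,
{\it Global well-posedness and scattering for the energy-critical nonlinear
Schr\"odinger equation in $\R^3$}, Ann. of Math. {\bf 167} (2008), 767--865.

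\bibitem{D1} B. Dodson, {\it Global well-posedness and scattering for the defocusing,
$L^2$-critical, nonlinear Schr\"odinger equation when $d=1$}, Amer. J. Math.
{\bf 138} (2016), 531--569.

\bibitem{D2} B. Dodson, {\it Global well-posedness and scattering for the defocusing,
$L^2$-critical, nonlinear Schr\"odinger equation when $d=2$}, Duke Math. J.
{\bf 165} (2016), 3435--3516.

\bibitem{FKVZ} C. Fan, R. Killip, M. Visan and Z. Zhao, {\it Dispersive decay for the
mass-critical nonlinear Schr\"odinger equation}, arXiv:2403.09989.

\bibitem{FGH} E. Faou, P. Germain and Z. Hani, {\it The weakly nonlinear large-box
limit of the 2D cubic nonlinear Schr\"odinger equation}, J. Amer. Math. Soc.
{\bf 29} (2016), 915--982.

\bibitem{GG} M. Goldberg and W. R. Green, {\it The $L^p$ boundedness of wave operators
for Schr\"odinger operators with threshold singularities}, Adv. Math. {\bf 303}
(2016), 360--389.

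\bibitem{HHK} M. Hadac, S. Herr and H. Koch, {\it Well-posedness and scattering for the
KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
{\bf 26} (2009), 917--941.

\bibitem{JSS} J.-L. Journ\'e, A. Soffer and C. D. Sogge, {\it Decay estimates for
Schr\"odinger operators}, Comm. Pure Appl. Math. {\bf 44} (1991), 573--604.

\bibitem{KT} M. Keel and T. Tao, {\it Endpoint Strichartz estimates}, Amer. J. Math.
{\bf 120} (1998), 955--980.

\bibitem{KM} C. E. Kenig and F. Merle, {\it Scattering for $\dot H^{1/2}$ bounded
solutions to the cubic, defocusing NLS in 3 dimensions}, Trans. Amer. Math. Soc.
{\bf 362} (2010), 1937--1962.

\bibitem{Ko} M. Kowalski, {\it Dispersive decay for the energy-critical nonlinear
Schr\"odinger equation}, arXiv:2411.01466.

\bibitem{Ly} T. Lyons, {\it Differential equations driven by rough signals}, Rev. Mat.
Iberoamericana {\bf 14} (1998), 215--310.

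\bibitem{MS} S. J. Montgomery-Smith, {\it Time decay for the bounded mean oscillation of
solutions of the Schr\"odinger and wave equations}, Duke Math. J. {\bf 91} (1998),
393--408.

\bibitem{OT} T. Ozawa and Y. Tsutsumi, {\it Space-time estimates for null gauge forms and
nonlinear Schr\"odinger equations}, Differential Integral Equations {\bf 11} (1998),
201--222.

\bibitem{PV} F. Planchon and L. Vega, {\it Bilinear virial identities and applications},
Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42} (2009), 261--290.

\bibitem{RdF} J. L. Rubio de Francia, {\it A Littlewood--Paley inequality for arbitrary
intervals}, Rev. Mat. Iberoamericana {\bf 1} (1985), 1--14.

\bibitem{RV} E. Ryckman and M. Visan, {\it Global well-posedness and scattering for the
defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$}, Amer. J.
Math. {\bf 129} (2007), 1--60.

\bibitem{SW} A. Soffer and X. Wu, {\it $L^p$ boundedness of the scattering wave operators
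of Schr\"odinger dynamics with time-dependent potentials and applications},
arXiv:2012.14356.

\bibitem{T} T. Tao, {\it A sharp bilinear restriction estimate for paraboloids}, Geom.
Funct. Anal. {\bf 13} (2003), 1359--1384.

\bibitem{Tb} T. Tao, {\it Nonlinear dispersive equations}, CBMS Regional Conference Series
{\bf 106}, Amer. Math. Soc. (2006).

\bibitem{Y87} K. Yajima, {\it Existence of solutions for Schr\"odinger evolution
equations}, Commun. Math. Phys. {\bf 110} (1987), 415--426.

\bibitem{Y95} K. Yajima, {\it The $W^{k,p}$-continuity of wave operators for Schr\"odinger
operators}, J. Math. Soc. Japan {\bf 47} (1995), 551--581.

\bibitem{Y15} K. Yajima, {\it Wave operators for Schr\"odinger operators with threshold
singularities, revisited}, arXiv:1508.05738.

\bibitem{Zh} Y. Zhou, {\it Cauchy problem of nonlinear Schr\"odinger equation with initial
data in Sobolev space $W^{s,p}$ for $p<2$}, Trans. Amer. Math. Soc. {\bf 362} (2010),
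4683--4694.

\end{thebibliography}
\end{document}
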